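\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PPAD}{\textup{\textsf{PPAD}}}
\newcommand{\NP}{\textup{\textsf{NP}}}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\midp}{mid}

\title{On Proper Equilibria and the Computational Complexity of\\ Quasi-strict Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
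A Nash equilibrium is quasi-strict if no pure best response is left unused. Hansen and Nie recently proved that computing one in a bimatrix game is $\PPAD$-complete. We show that \emph{every} proper equilibrium of a two-player game is the endpoint of a segment of quasi-strict equilibria. These are obtained by truncating a pair of power series that witness properness.

We use this to strengthen the theorem of Hansen and Nie. In two-player extensive form games, computing a proper equilibrium together with such a segment is $\PPAD$-complete. The problem reduces to finding any Nash equilibrium of a bimatrix game of the same rank, so it is solvable in polynomial time for rank one. With perfect in place of proper, the same complexity bounds hold for arbitrary strategy polytopes given by best-response algorithms. For every compact convex strategy set that is not a polytope, existence can fail.
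\end{abstract}

\section{Introduction}
Refinements select among the equilibria whose existence is guaranteed by Nash's theorem~\cite{Nas51}. Two classical refinements ask for seemingly opposite things. In a \emph{quasi-strict} equilibrium, due to Harsanyi~\cite{Har73}, the players use all of their pure best responses. A \emph{proper} equilibrium, due to Myerson~\cite{Mye78}, is a limit of fully mixed profiles in which costlier mistakes are much less likely than cheaper ones, and so it never uses a weakly dominated strategy. A bimatrix game may have no equilibrium with both properties (Example~\ref{ex:games}).

Norde~\cite{Nor99} proved that bimatrix games always have quasi-strict equilibria. Brandt and Fischer~\cite{BF08} showed how to find one in polynomial time in the zero-sum case. Recently, Hansen and Nie~\cite{HN26} gave a new existence proof by simplicial maps and deduced that computing a quasi-strict equilibrium of a bimatrix game is $\PPAD$-complete. Their theorem produces a quasi-strict equilibrium with no further property, and it requires explicit payoff matrices. It also passes through a general fixed point problem, so it gives nothing better for games whose Nash equilibria are easy to find. We remove all three limitations.

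Our starting point is that the two refinements are closely related after all. Following Nash~\cite{Nas51}, call two equilibria $(x,y)$ and $(x',y')$ \emph{interchangeable} if $(x,y')$ and $(x',y)$ are equilibria too. If in addition $(x',y')$ is quasi-strict, then so is every point of the segment between them, except possibly $(x,y)$ (Lemma~\ref{lem:segment}).

\begin{restatable}{theorem}{thmexist}\label{thm:exist}
Every proper equilibrium of a finite two-player game is interchangeable with a quasi-strict equilibrium. In particular, it is a limit of quasi-strict equilibria.
\end{restatable}

The proof is short. Properness is witnessed by strategies $x(t)$ and $y(t)$ that are power series in a small parameter~$t$. If we cut off $y(t)$ after degree $l$, then the pure best responses of player~1 turn out to be exactly the support of a truncation of $x(t)$, at a degree that is non-increasing in~$l$. The same holds with the players exchanged. The composition of two non-increasing maps of finite chains has a fixed point, and this fixed point is a quasi-strict equilibrium.

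Norde's theorem is thus a consequence of Myerson's, and the theorem of Hansen and Nie follows from S{\o}rensen's algorithm~\cite{Sor12}, which computes such series for bimatrix games. Theorem~\ref{thm:exist} also says where quasi-strict equilibria are found. Every hyperstable or fully stable set~\cite{KM86} and every Mertens-stable set~\cite{Mer89} contains a proper equilibrium, and hence a limit of quasi-strict equilibria. The theorem is false for perfect equilibria (Example~\ref{ex:games}). It is also false for three players, where quasi-strict equilibria need not exist~\cite{vD91}.

Our second result is the algorithmic counterpart, for the larger class of extensive form games. A \emph{zero-sum border} of a pair of matrices $(A,B)$ is a bimatrix game obtained by adding rows and columns so that the two payoffs sum to zero in every new cell. The \emph{rank} of a game is the rank of $A+B$, and a zero-sum border does not change it.

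\begin{restatable}{theorem}{thmefg}\label{thm:efg}
Let $(A,B)$ be the rational $m\times n$ sequence form payoff matrices of a two-player extensive form game with perfect recall. One can compute in polynomial time a zero-sum border of $(A,B)$, with $O((m+n)^2)$ rows and columns, such that each of its Nash equilibria yields in polynomial time a proper equilibrium of the given game and a quasi-strict equilibrium interchangeable with it.

Consequently, computing such a pair is $\PPAD$-complete, and it takes polynomial time for games of rank at most one.
\end{restatable}

Bimatrix games are a special case. At every rank, then, finding a quasi-strict equilibrium is polynomial-time equivalent to finding a Nash equilibrium. The latter is $\PPAD$-hard from rank three on~\cite{Meh18}, and hardness has been announced for rank two (see~\cite{AGMSS21}). Running the Lemke--Howson algorithm on the border gives a pivoting algorithm for quasi-strict equilibria.

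Our third result concerns \emph{polytope games}. Here the strategy sets are arbitrary polytopes, such as convex hulls of paths, matchings, or allocations of troops to battlefields. Computing a proper equilibrium of such a game is $\NP$-hard~\cite{ZAFBS26}, so a different method is needed.

\begin{restatable}{theorem}{thmpoly}\label{thm:poly}
For two-player polytope games in which linear functions can be optimized over the strategy sets in polynomial time, computing a perfect equilibrium and a quasi-strict equilibrium interchangeable with it belongs to $\PPAD$. It takes polynomial time for games of rank at most one.
\end{restatable}

The proof views the game as a family of zero-sum games and chooses a point in the relative interior of the set of optimal strategies, continuously in the parameter. The class of strategy sets cannot be enlarged. Every compact convex set that is not a polytope is the strategy set of a zero-sum game without a quasi-strict equilibrium (Proposition~\ref{prop:convex}).

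\subsection{Related work}
A further proof of Norde's theorem, using Kakutani's theorem, was proposed by Fujimoto, Karunathilake and Ranade~\cite{FKR18}. Our power series play the role of the lexicographic belief hierarchies by which Blume, Brandenburger and Dekel~\cite{BBD91} characterized proper equilibria. Hansen and Nie also finish their proof by choosing from two oppositely ordered chains, although theirs come from a fixed point of a purpose-built map.

S{\o}rensen's algorithm restricts the players to the permutahedra of Kohlberg and Mertens~\cite{KM86}. For extensive form games, Miltersen and S{\o}rensen~\cite{MS08} solved the zero-sum case. Zhang, Anagnostides, Fragkia, Balcan and Sandholm~\cite{ZAFBS26} recently proved that computing a proper equilibrium of a two-player extensive form game is $\PPAD$-complete. The idea that it suffices to impose properness on sequences, which we use in Lemma~\ref{lem:lift}, is theirs. Theorem~\ref{thm:efg} adds the quasi-strict equilibrium and the preservation of rank to their result. Our perturbation combines permutahedra with the disjunctive formulation of Balas~\cite{Bal98}, and the border is a variant of the classical encoding of linear programs as zero-sum games (see~\cite{Adl13}).

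Polynomial-time algorithms for Nash equilibria at rank one are due to Adsul, Garg, Mehta, Sohoni and von Stengel~\cite{AGMSS21} for bimatrix games, and to Garg, Jiang and Mehta~\cite{GJM11} for explicitly described polytopes. We borrow their parametrized zero-sum games. Continuous selections from relative interiors go back to Michael~\cite{Mic56}.

\section{Preliminaries}

\begin{definition}[Polytope games and their equilibria]
A polytope game consists of nonempty polytopes $X\subseteq\RR^m$ and $Y\subseteq\RR^n$ and matrices $A,B\in\RR^{m\times n}$. The best responses form the faces
\[
 BR_1(y)=\argmax_{x\in X}x^\top Ay,\qquad BR_2(x)=\argmax_{y\in Y}x^\top By .
\]
A pair $(x,y)$ is an equilibrium if $x\in BR_1(y)$ and $y\in BR_2(x)$. It is quasi-strict if $x\in\relint BR_1(y)$ and $y\in\relint BR_2(x)$.
\end{definition}

For standard simplices these are the usual notions for bimatrix games. In general, the \emph{normal form} is the bimatrix game whose pure strategies are the vertices, and we represent a mixed strategy by its mean. The relative interior of a polytope consists of the convex combinations that use all vertices. Hence the quasi-strict equilibria are exactly the means of the quasi-strict equilibria of the normal form.

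\begin{definition}[Proper and perfect equilibria]
A fully mixed profile of a bimatrix game is $\eps$-proper if, whenever a pure strategy $i$ earns less than a pure strategy $j$ of the same player, the probability of $i$ is at most $\eps$ times that of $j$. A proper equilibrium is a limit of $\eps$-proper profiles as $\eps\to0$. A perfect equilibrium is an equilibrium in which neither strategy is weakly dominated. For a polytope game, both terms refer to the normal form.
\end{definition}

For two players this agrees with Selten's definition of perfection~\cite[Theorem~3.2.2]{vD91}.

\begin{lemma}\label{lem:segment}
Let $(x',y')$ be a quasi-strict equilibrium, and let $(x,y')$ and $(x',y)$ be equilibria. Then $(x,y)$ is an equilibrium, and $(1-s)(x,y)+s(x',y')$ is a quasi-strict equilibrium for every $s\in(0,1]$.
\end{lemma}
\begin{proof}
Let $F=BR_1(y')$, so that $x\in F$. The face $BR_1(y)$ contains the point $x'\in\relint F$, so it contains $F$. Thus $x\in BR_1(y)$. Moreover $BR_1((1-s)y+sy')=F$ and $(1-s)x+sx'\in\relint F$. The argument for player~2 is symmetric.
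\end{proof}

\begin{example}\label{ex:games}
Consider the two games with common payoffs
\[
 A=B=\begin{pmatrix}1&1\\1&0\end{pmatrix}
 \qquad\text{and}\qquad
 A=B=\begin{pmatrix}1&0&-9\\0&0&-7\\-9&-7&-7\end{pmatrix}.
\]
In the first game the only perfect equilibrium is $(e_1,e_1)$. In each quasi-strict equilibrium, one player plays $e_1$ and the other mixes fully. In the second game, which is Myerson's~\cite{Mye78}, the equilibrium $(e_2,e_2)$ is perfect and not quasi-strict. It is interchangeable only with itself, since $(e_2,y)$ is an equilibrium only for $y=e_2$, and symmetrically.
\end{example}

\paragraph{The sequence form.}
An extensive form game with perfect recall is a polytope game~\cite{vS96}. Let $S$ be the set of sequences of own actions of player~1, including the empty sequence $\emptyset$, and let $m=|S|$. Write $\sigma_h$ for the sequence leading to the information set $h$. Then $X$ consists of the vectors $x\geq0$ with $x_\emptyset=1$ that satisfy the \emph{flow equations}
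\[
 \sum_{a\in h}x_{\sigma_ha}=x_{\sigma_h}\qquad\text{for all }h .
\]
Its vertices are $0/1$ vectors, the reduced pure strategies. A vertex $\pi$ \emph{plays} $\sigma$ if $\pi_\sigma=1$. We define $Y$ and $n$ in the same way, and use $\sigma$ for sequences of player~1 and $\tau$ for sequences of player~2. A bimatrix game is the case of one information set per player, with a zero row and column added for the empty sequences.

Let $X_\sigma=\{x\in X:x_\sigma=1\}$. For a payoff vector $c\in\RR^S$, the \emph{regret} of $\sigma$ is
\[
 R_\sigma(c)=\max_{x\in X}c^\top x-\max_{x\in X_\sigma}c^\top x .
\]
In a bimatrix game this is simply $R_i(c)=\max_jc_j-c_i$.

A \emph{policy} $\kappa$ chooses an action $\kappa(h)$ at each information set. Let $u_\sigma$ be the sum of the entries of $c$ over $\sigma$ and all its extensions by actions of $\kappa$. Define
\[
 r^\kappa_\emptyset(c)=0,\qquad r^\kappa_{\sigma_ha}(c)=u_{\sigma_h\kappa(h)}-u_{\sigma_ha},\qquad
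 R^\kappa_\sigma(c)=\sum_{\sigma'\text{ prefix of }\sigma}r^\kappa_{\sigma'}(c),
\]
where $\sigma$ counts as a prefix of itself. We call $\kappa$ \emph{optimal} for $c$ if $r^\kappa(c)\geq0$. Backward induction finds an optimal policy.

\begin{lemma}\label{lem:regret}
The functions $r^\kappa_\sigma$ and $R^\kappa_\sigma$ are linear in $c$, with coefficients in $\{0,\pm1\}$. If $\kappa$ is optimal for $c$, then $R_\sigma(c)=R^\kappa_\sigma(c)$. A point $x\in X$ maximizes $c^\top x$ if and only if $\supp x\subseteq\{\sigma:R_\sigma(c)=0\}$. It lies in the relative interior of the set of maximizers if and only if these two sets are equal.
\end{lemma}
\begin{proof}
We have $u_\sigma-c_\sigma=\sum_{h:\sigma_h=\sigma}u_{\sigma\kappa(h)}$. With the flow equations this gives
\begin{equation}\label{eq:loss}
 u_\emptyset-c^\top x=\sum_{\sigma}r^\kappa_\sigma(c)\,x_\sigma\qquad\text{for all }x\in X .
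\end{equation}
Hence $R^\kappa_\sigma(c)=u_\emptyset-c^\top\pi$, where $\pi$ plays $\sigma$ and otherwise follows $\kappa$. So both $r^\kappa_\sigma$ and $R^\kappa_\sigma$ are differences of two sums of distinct entries of $c$.

If $\kappa$ is optimal, then \eqref{eq:loss} shows that $u_\emptyset$ is the maximum over $X$ and that $\pi$ is optimal in $X_\sigma$. Supports are closed under taking prefixes, so \eqref{eq:loss} also gives the description of the maximizers. Every sequence of regret zero is played by some maximizer, which gives the last claim.
\end{proof}

\paragraph{Computation.}
As in~\cite{HN26,ZAFBS26}, a search problem belongs to $\PPAD$ if it reduces in polynomial time to \textsc{End-of-Line}~\cite{Pap94}. We use the following known results.
\begin{itemize}
\item Computing an exact equilibrium of a bimatrix game is $\PPAD$-complete~\cite{Pap94,DGP09,CDT09}. It takes polynomial time for rank at most one, also in degenerate games~\cite{AGMSS21}.
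\item Let $g$ be a self-map of a cube in $\RR^k$ that is computable in polynomial time and has Lipschitz constant $2^{\mathrm{poly}}$. Given $\theta>0$ in binary, finding $z$ with $\|g(z)-z\|_\infty\leq\theta$ belongs to $\PPAD$~\cite[Proposition~2.2]{EY10}. For $k=1$, bisection does this in polynomial time.
\item For rational polyhedra whose defining inequalities have polynomial encoding length, optimization and separation are polynomial-time equivalent, and an optimal vertex can be found when there is one~\cite[Chapter~6]{GLS88}.
\end{itemize}
We also need the standard rounding by simultaneous Diophantine approximation (cf.~\cite[Section~6.2]{GLS88}).

\begin{lemma}[Rounding]\label{lem:round}
There is a polynomial $p$ with the following property. Given $z\in\QQ^k$ and $\ell$ in unary, one can compute in polynomial time a point $z'$ that satisfies every linear inequality of encoding length at most $\ell$ which $z$ violates by at most $2^{-p(k,\ell)}$.
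\end{lemma}
\begin{proof}
Multiplying by at most $2^\ell$ turns such an inequality into $a^\top z\leq b$ with integer data and $\|a\|_1\leq\Gamma:=k4^\ell$. The algorithm of~\cite{LLL82} finds an integer $1\leq q\leq Q:=2^{k^2}(3\Gamma)^k$ and an integer vector $w$ with $\|qz-w\|_\infty\leq1/(3\Gamma)$. If $a^\top z\leq b+1/(3Q)$, then the integer $a^\top w-qb$ is at most $2/3$, and hence at most $0$. Take $z'=w/q$.
\end{proof}

\section{Existence of quasi-strict equilibria at every proper equilibrium}
We work in the sequence form, so that the main lemma also serves the next section. For Theorem~\ref{thm:exist} alone, one may read ``pure strategy'' for ``sequence''.

Let $z(t)$ be a real power series that converges near $0$. Let $\ord z$ be its lowest exponent with a nonzero coefficient, where $\ord0=\infty$, and let $z^{[k]}$ be the sum of its terms of degree at most $k$. For small $t>0$, the sign of $z(t)$ is that of its lowest nonzero coefficient. We therefore have the following \emph{sign rule}: if $z(t)\geq0$ for small $t>0$, then $z^{[k]}$ is positive for small $t>0$ when $\ord z\leq k$, and is identically zero otherwise.

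\begin{definition}[Proper curve]
A proper curve is a pair $(x(t),y(t))$ of vectors of convergent power series that lies in $X\times Y$ and has positive coordinates for small $t>0$, and that satisfies
\begin{align*}
 R_\sigma(Ay(t))>R_{\sigma'}(Ay(t))\text{ for all small }t>0&\quad\Longrightarrow\quad\ord x_\sigma>\ord x_{\sigma'},\\
 R_\tau(B^\top x(t))>R_{\tau'}(B^\top x(t))\text{ for all small }t>0&\quad\Longrightarrow\quad\ord y_\tau>\ord y_{\tau'} .
\end{align*}
\end{definition}

\begin{lemma}[Truncation]\label{lem:trunc}
Let $(x(t),y(t))$ be a proper curve, and let $K=\max_\sigma\ord x_\sigma$ and $L=\max_\tau\ord y_\tau$. There are $k\leq K$ and $l\leq L$ such that, for all small $t>0$, the pair $(x^{[k]}(t),y^{[l]}(t))$ is a quasi-strict equilibrium interchangeable with $(x(0),y(0))$.
\end{lemma}
\begin{proof}
Throughout, $t>0$ is small, $0\leq k\leq K$ and $0\leq l\leq L$. Comparing coefficients shows that $x^{[k]}(t)$ satisfies the equations defining $X$. By the sign rule it belongs to $X$, and
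\begin{equation}\label{eq:supp}
 \supp x^{[k]}(t)=\{\sigma:\ord x_\sigma\leq k\}.
\end{equation}
The same holds for $y^{[l]}(t)$.

Next we determine the best responses to $y^{[l]}(t)$. There are finitely many policies, and each $r^\kappa_\sigma(Ay(t))$ is a power series. So a single policy $\kappa$ is optimal for $Ay(t)$ for all small $t$. The regret $s_\sigma(t):=R_\sigma(Ay(t))=R^\kappa_\sigma(Ay(t))$ is then a nonnegative power series. Linear forms commute with truncation, so the sign rule shows that $\kappa$ is also optimal for $Ay^{[l]}(t)$. Hence $R_\sigma(Ay^{[l]}(t))=s_\sigma^{[l]}(t)$, and the sequences of regret zero against $y^{[l]}(t)$ form the set
\[
 I_l=\{\sigma:\ord s_\sigma>l\}.
\]
These sets are nonempty, and $I_0\supseteq I_1\supseteq\cdots$. Put
\[
 f(l)=\max\{\ord x_\sigma:\sigma\in I_l\}.
\]
The function $f$ is non-increasing. If $\sigma\notin I_l$ and $\sigma'\in I_l$, then $s_\sigma(t)>s_{\sigma'}(t)$, and therefore $\ord x_\sigma>\ord x_{\sigma'}$. Together with \eqref{eq:supp}, this gives
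\[
 I_l=\supp x^{[f(l)]}(t).
\]
Symmetrically, let $J_k$ be the set of sequences of player~2 of regret zero against $x^{[k]}(t)$. Then $J_0\supseteq J_1\supseteq\cdots$, and $J_k=\supp y^{[g(k)]}(t)$ for a non-increasing function $g$.

The map $f\circ g$ of $\{0,\ldots,K\}$ to itself is non-decreasing, so iterating it from $0$ leads to a fixed point~$k$. Let $l=g(k)$. Then $k=f(l)$, and
\[
 \supp x^{[k]}(t)=I_l,\qquad \supp y^{[l]}(t)=J_k .
\]
By Lemma~\ref{lem:regret}, this pair is a quasi-strict equilibrium.

Finally, $x(0)=x^{[0]}$, so $\supp x(0)\subseteq I_l$. Also $\supp y^{[l]}(t)=J_k\subseteq J_0$. Thus $(x(0),y^{[l]}(t))$ is an equilibrium, and by symmetry so is $(x^{[k]}(t),y(0))$. Lemma~\ref{lem:segment} completes the proof.
\end{proof}

\begin{example}
In the first game of Example~\ref{ex:games}, $x(t)=y(t)=(1-t,t)$ is a proper curve. The second strategy has regret $t$, so $f(0)=g(0)=1$ and $f(1)=g(1)=0$. The two solutions $(k,l)=(1,0)$ and $(0,1)$ give the two families of quasi-strict equilibria.
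\end{example}

\thmexist*
\begin{proof}
Let $(x^*,y^*)$ be a proper equilibrium of a bimatrix game. The set
\[
 Z=\{(\eps,x,y):\eps>0\text{ and }(x,y)\text{ is }\eps\text{-proper}\}
\]
is semialgebraic and has $(0,x^*,y^*)$ in its closure. By the curve selection lemma~\cite[Proposition~8.1.13]{BCR98}, there is a real analytic curve $(\eps(t),x(t),y(t))$ that passes through this point at $t=0$ and lies in $Z$ for small $t>0$.

If a pure strategy $i$ of player~1 has larger regret than $j$ for all small $t$, then $x_i(t)\leq\eps(t)x_j(t)$. Since $\eps(0)=0$, it follows that $\ord x_i>\ord x_j\geq0$. This also covers the comparison with the empty sequence, whose regret and order are both zero. The same applies to player~2. So $(x(t),y(t))$ is a proper curve, and Lemmas~\ref{lem:trunc} and~\ref{lem:segment} apply.
\end{proof}

\section{Complexity of quasi-strict equilibria in extensive form games}
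To prove Theorem~\ref{thm:efg} we obtain a proper curve from one Nash equilibrium of a zero-sum border. We begin with a perturbation of the strategy sets.

For $0<\eps<1$, let $W\subseteq\RR^S$ be the convex hull of all permutations of the probability vector $w$ proportional to $(1,\eps,\ldots,\eps^{m-1})$. Define
\[
 X_\eps=\Bigl\{\sum_{\sigma\in S}\lambda_\sigma x^\sigma:\lambda\in W,\ x^\sigma\in X_\sigma\text{ for all }\sigma\Bigr\}\subseteq X ,
\]
and define $Y_\eps$ in the same way.

\begin{lemma}\label{lem:perturb}
The set $X_\eps$ is a coordinate projection of a polytope $\{\xi\geq0:E\xi=e\}$ that lies in the unit cube and has $O(m^2)$ variables and equations. If $x$ maximizes $c^\top x$ over $X_\eps$, then $x$ is positive, and $x_\sigma\leq m\eps\,x_{\sigma'}$ whenever $R_\sigma(c)>R_{\sigma'}(c)$.
\end{lemma}
\begin{proof}
Write $\lambda=Dw$ with $D$ doubly stochastic, and use the variables $z^\sigma=\lambda_\sigma x^\sigma$. They are described by nonnegativity, the flow equations, and $z^\sigma_\emptyset=z^\sigma_\sigma=\lambda_\sigma$. Adding $x=\sum_\sigma z^\sigma$ gives the polytope.

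Every $\lambda\in W$ is positive. So at an optimum each $x^\sigma$ is optimal in $X_\sigma$, and $\lambda$ minimizes $\sum_\sigma\lambda_\sigma R_\sigma$ over $W$. By the rearrangement inequality, every minimizing vertex of $W$ has $\lambda_\sigma\leq\eps\lambda_{\sigma'}$ whenever $R_\sigma>R_{\sigma'}$. The same then holds for every minimizer.

The point $x^\nu$ is a mixture of vertices of $X$ that each fall short of the optimum by $R_\nu$. If $x^\nu_\sigma>0$, one of them plays $\sigma$, so $R_\sigma\leq R_\nu$. Hence
\[
 \lambda_\sigma\leq x_\sigma\leq\sum_{\nu:\,R_\nu\geq R_\sigma}\lambda_\nu .
\]
If $R_\sigma>R_{\sigma'}$, the right-hand side is at most $m\eps\lambda_{\sigma'}\leq m\eps\,x_{\sigma'}$.
\end{proof}

The constraints of the perturbed game can be enforced by zero-sum play.

\begin{lemma}[Border]\label{lem:border}
Let $\{\xi\geq0:E\xi=e\}$ and $\{\eta\geq0:F\eta=f\}$ be nonempty rational polytopes in unit cubes. Let $x$ and $y$ denote the first $m$ and $n$ coordinates of $\xi$ and $\eta$, and consider the game on these polytopes with payoffs $x^\top Ay$ and $x^\top By$. One can compute in polynomial time a zero-sum border of $(A,B)$ whose equilibria are sent to equilibria of this game by an explicit linear map. Its numbers of rows and columns are linear in the total number of variables and equations.
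\end{lemma}
\begin{proof}
Let $C=A+B$. Player~1 chooses $a=(\xi,\alpha^+,\alpha^-)\geq0$ and player~2 chooses $b=(\eta,\beta^+,\beta^-)\geq0$. Write $\alpha=\alpha^+-\alpha^-$ and $\beta=\beta^+-\beta^-$. For $z\in[0,m+1]^m$, let
\[
 \cL_z(a,b)=x^\top Ay-z^\top Cy+\beta^\top(e-E\xi)+\alpha^\top(F\eta-f).
\]

This function has a saddle point $(a^*,b^*)$ on the two orthants. Indeed, take a saddle point of $x^\top Ay-z^\top Cy$ on the two polytopes, and let $\beta$ and $\alpha$ be basic optimal dual solutions of the two best-response programs. The objective vectors of these programs are bounded uniformly in $z$. By Cramer's rule we can therefore compute an integer $M$ of polynomial length, independent of $z$, such that the coordinates of $a^*$ sum to less than $M$, and likewise for $b^*$.

Restrict the players to the simplices
\[
 \mathcal A=\Bigl\{a\geq0:\sum_{i\leq m}a_i+\frac1M\sum_{i>m}a_i\leq m+1\Bigr\},\quad
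 \mathcal B=\Bigl\{b\geq0:\sum_{j\leq n}b_j+\frac1M\sum_{j>n}b_j\leq n+1\Bigr\}.
\]
The two new inequalities are strict at $a^*$ and $b^*$. Give the players the payoffs $\cL_0$ and $x^\top Cy-\cL_0$, both divided by $(m+1)(n+1)$. These payoffs are affine in each argument, so this is a bimatrix game on the vertices of $\mathcal A$ and $\mathcal B$. At the vertices $(m+1)e_i$ and $(n+1)e_j$ with $i\leq m$ and $j\leq n$, the payoffs are $A_{ij}$ and $B_{ij}$. At every other pair of vertices, $x=0$ or $y=0$, and the payoffs sum to zero. So the game is a zero-sum border of $(A,B)$.

Let $(a,b)$ be an equilibrium, and let $z$ be the $x$-part of $a$. Then $(a,b)$ is a saddle point of $\cL_z$ on $\mathcal A\times\mathcal B$. So is the pair $(a^*,b^*)$ for this $z$. Saddle points are interchangeable, so both $b$ and $b^*$ minimize $\cL_z(a,\cdot)$ on $\mathcal B$. The new inequality is strict at $b^*$, so this minimum is also the minimum over the whole orthant. In the same way, $a$ maximizes $\cL_z(\cdot,b)$ over the whole orthant.

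Since $\alpha$ and $\beta$ are unrestricted, it follows that $E\xi=e$ and $F\eta=f$. On the two polytopes the multiplier terms vanish. Thus $\xi$ maximizes $x^\top Ay$ there, and $\eta$ minimizes $x^\top Ay-z^\top Cy=-x^\top By$.
\end{proof}

Next we pass from one numerical value of $\eps$ to a curve. We may scale $A$ and $B$ to integer matrices. Put
\[
 d=m+n,\qquad \Gamma=d+2\sum_{\sigma,\tau}\bigl(|A_{\sigma\tau}|+|B_{\sigma\tau}|\bigr),\qquad t_0=\Gamma^{-(d+2)},\qquad \eps=t_0/d .
\]

\begin{lemma}\label{lem:curve}
Given a rational equilibrium $(\bar x,\bar y)$ of the game on $X_\eps\times Y_\eps$, one can compute in polynomial time a proper curve whose coordinates are quotients of polynomials of degree at most $d+1$.
\end{lemma}
\begin{proof}
Let $\kappa$ be a policy of player~2 that is optimal for $B^\top\bar x$. For $t>0$, let $P(t)$ be the polytope of all $(x,\gamma)$ such that $x\in X$, $0\leq\gamma\leq x_\sigma$ for all $\sigma$, $r^\kappa(B^\top x)\geq0$, and
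\begin{align*}
 R^\kappa_\tau(B^\top x)&\leq R^\kappa_{\tau'}(B^\top x)&&\text{whenever }R_\tau(B^\top\bar x)\leq R_{\tau'}(B^\top\bar x),\\
 x_\sigma&\leq t\,x_{\sigma'}&&\text{whenever }R_\sigma(A\bar y)>R_{\sigma'}(A\bar y).
\end{align*}
By Lemma~\ref{lem:perturb}, $P(t_0)$ contains $(\bar x,\gamma)$ for some $\gamma>0$. Find a vertex of $P(t_0)$ with $\gamma>0$, and $m+1$ linearly independent constraints that are tight there. Let $(x(t),\gamma(t))$ be the solution of the corresponding equations with $t$ as an indeterminate.

By Cramer's rule, each coordinate of this solution and its slack in each constraint is, up to sign, a quotient of minors of the augmented constraint matrix. These minors have order at most $m+2\leq d+1$. The absolute values of the coefficients in any row sum to at most $\Gamma$. So each minor is an integer polynomial of degree at most $d+1$, whose coefficients have absolute values summing to at most $\Gamma^{d+1}$. If such a polynomial is nonzero, its lowest term dominates on $(0,t_0]$, and it has no root there. Hence $(x(t),\gamma(t))\in P(t)$ and $\gamma(t)>0$ for all $t\in(0,t_0]$. The minors can be computed by interpolation. Being bounded near $0$, the rational function $x(t)$ is a convergent power series.

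Construct $y(t)$ symmetrically, and suppose that $R_\sigma(Ay(t))>R_{\sigma'}(Ay(t))$. The constraints on $y(t)$ and Lemma~\ref{lem:regret} rule out $R_\sigma(A\bar y)\leq R_{\sigma'}(A\bar y)$. So $x_\sigma(t)\leq t\,x_{\sigma'}(t)$ for all $t\in(0,t_0]$, and $\ord x_\sigma>\ord x_{\sigma'}$. The same applies to player~2.
\end{proof}

The endpoint of a proper curve is proper in the normal form, which may be exponentially large. This rests on the following lemma. The idea is from~\cite{ZAFBS26}; we include a proof of the form we need.

\begin{lemma}\label{lem:lift}
Let $N$ be the number of vertices of $X$, and let $0<\delta\leq1/(2m+2N)$. Suppose that $x\in X$ is positive and that $x_\sigma\leq\delta^{N+1}x_{\sigma'}$ whenever $R_\sigma(c)>R_{\sigma'}(c)$. Then $x$ is the mean of a fully mixed strategy $p$ with $p_\pi\leq\delta p_{\pi'}$ whenever $c^\top\pi<c^\top\pi'$.
\end{lemma}
\begin{proof}
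Fix an optimal policy $\kappa$, and write $r=r^\kappa(c)$. The \emph{loss} of a vertex $\pi$ is $\ell(\pi)=\max_Xc^\top x-c^\top\pi$. It is at least $R_\sigma$ for every $\sigma$ that $\pi$ plays. Call $\pi$ \emph{tight} if equality holds for some such $\sigma$. Let $j(\pi)\in\{1,\ldots,N\}$ be the position of $\ell(\pi)$ in the increasing list of distinct losses, and put
\[
 \mu(\pi)=\min\{x_\sigma:R_\sigma\leq\ell(\pi)\},\qquad \omega_\pi=\delta^{j(\pi)}\mu(\pi).
\]
If $\pi$ plays $\sigma$, then $\omega_\pi\leq\delta x_\sigma$. So $z=x-\sum_\pi\omega_\pi\pi$ satisfies the flow equations and $x/2\leq z\leq x$.

We write $z$ as a nonnegative combination of tight vertices. Process the sequences $\sigma$ with $r_\sigma>0$ in order of non-increasing $R_\sigma$, skipping those with $z_\sigma=0$. Let $\hat x\in X_\sigma$ play $\sigma$, continue after $\sigma$ in proportion to the current $z$, and follow $\kappa$ everywhere else. Subtract $z_\sigma\hat x$ from $z$, which makes $z$ vanish on $\sigma$ and its extensions. Any longer extension $\nu$ of $\sigma$ with $r_\nu>0$ was processed earlier. So by \eqref{eq:loss}, $\hat x$ is a mixture of tight vertices of loss $R_\sigma$.

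Every other sequence $\nu$ in the support of $\hat x$ has $R_\nu<R_\sigma$. Thus it is not an extension of a processed sequence, and its coordinate decreases by at most $x_\sigma\leq\delta x_\nu$. Over at most $m$ steps these decreases total at most $x_\nu/2$, so $z$ stays nonnegative. At the end, $z$ vanishes wherever $r$ is positive. It is then a nonnegative combination of vertices of loss zero, which are tight.

Let $p$ be the sum of $\omega$ and this decomposition. Then $p$ is positive and $\sum_\pi p_\pi\pi=x$. The coordinate $\emptyset$ shows that $p$ sums to one. Now let $\ell(\pi)>\ell(\pi')$. If $\pi$ is not tight, then $p_\pi=\omega_\pi\leq\delta\omega_{\pi'}$. If $\pi$ is tight, it plays some $\sigma$ with $R_\sigma>\ell(\pi')$, and
\[
 p_\pi\leq x_\sigma\leq\delta^{N+1}\mu(\pi')\leq\delta\omega_{\pi'} .
\]
In both cases $p_\pi\leq\delta p_{\pi'}$.
\end{proof}

\thmefg*
\begin{proof}
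Apply Lemma~\ref{lem:border} to the descriptions of $X_\eps$ and $Y_\eps$ from Lemma~\ref{lem:perturb}. Any equilibrium of the border gives an equilibrium on $X_\eps\times Y_\eps$, and Lemma~\ref{lem:curve} turns it into a proper curve $(x(t),y(t))$.

For every small $\delta>0$, Lemma~\ref{lem:lift} applies to both players once $t$ is small enough. So $(x(t),y(t))$ is then the mean of a $\delta$-proper profile. Passing to a convergent subsequence shows that $(x(0),y(0))$ is a proper equilibrium.

The numbers $K$ and $L$ of Lemma~\ref{lem:trunc} are at most $d+1$. The Taylor coefficients up to that degree can be computed in polynomial time by dividing power series. From them we compute the optimal policies for the truncations, the functions $f$ and $g$, and the pair $(k,l)$. It remains to choose $t>0$ below all positive roots of the nonzero polynomials among the coordinates of $x^{[k]}$ and $y^{[l]}$ and the forms $r^\kappa$ evaluated on them. Such a $t$ of polynomial length is again given by domination of the lowest term. Then $(x^{[k]}(t),y^{[l]}(t))$ is the required quasi-strict equilibrium.

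Membership in $\PPAD$ and the claim for rank one now follow from the corresponding results for Nash equilibria of bimatrix games. Hardness holds because bimatrix games are a special case.
\end{proof}

\section{Complexity of quasi-strict equilibria in polytope games}
Now let $X$ and $Y$ be rational polytopes given by polynomial-time algorithms for linear optimization. The input includes a bound, in unary, on the encoding length of their vertices. We call a number, vector or inequality \emph{short} if its encoding length is bounded by a fixed polynomial in the input size. Both polytopes, and hence all their faces, are described by short inequalities~\cite[Lemma~6.2.4]{GLS88}.

For a nonempty polytope $K_0\subseteq\RR^m$ and $i=1,\ldots,m$, obtain $K_i$ from $K_{i-1}$ by fixing the $i$th coordinate at the midpoint of its range. The hyperplane used meets $\relint K_{i-1}$, so $\relint K_i\subseteq\relint K_{i-1}$. The single point of $K_m$, which we denote by $\midp K_0$, therefore lies in $\relint K_0$. Put $x^\circ=\midp X$ and $y^\circ=\midp Y$. These points are short, by the argument of Lemma~\ref{lem:pieces} below.

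For $c\in\RR^n$, consider the zero-sum game on $X\times Y$ in which player~1 receives $x^\top Ay-c^\top y$. Let $v(c)$ be its value, and let $X(c)$ and $Y(c)$ be the sets of optimal strategies. By strict complementarity~\cite{GT56}, applied to the normal form, every pair in $\relint X(c)\times\relint Y(c)$ is a quasi-strict equilibrium of this game.

Let $C=A+B$. Player~1 has the same best responses in the zero-sum game as in the given game. If $c=C^\top x$, then player~2 also has the same best responses to $x$. Hence:
\begin{equation}\label{eq:param}
\begin{minipage}{0.86\linewidth}
If $x\in X(c)$, $y\in Y(c)$ and $c=C^\top x$, then $(x,y)$ is an equilibrium of the given game. It is quasi-strict if $x\in\relint X(c)$ and $y\in\relint Y(c)$.
\end{minipage}
\end{equation}

Let $X^+(c)$ be the set of maximizers of $x^\top Ay^\circ$ over $X(c)$. Its points are undominated, since a dominating strategy would also lie in $X(c)$ and would earn strictly more against $y^\circ\in\relint Y$. Define
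\[
 f_0(c)=\midp X(c),\qquad f_1(c)=\midp X^+(c).
\]

\begin{lemma}\label{lem:pieces}
The maps $v$, $f_0$ and $f_1$ are continuous and can be evaluated at rational points in polynomial time. The space $\RR^n$ is covered by finitely many polyhedra, called \emph{pieces}, such that each piece is described by short inequalities, and on each piece the three maps are affine with short coefficients.
\end{lemma}
\begin{proof}
The value $v(c)$ is the maximum of $w$ subject to $x\in X$ and
\[
 w-x^\top Ay\leq-c^\top y\qquad\text{for all vertices $y$ of $Y$.}
\]
The points $f_0(c)$ and $f_1(c)$ are determined by $O(m)$ further linear programs. Each has these constraints, together with equations that fix $w$, $x^\top Ay^\circ$, or coordinates of $x$ at values found earlier.

In all these programs the objective and the constraint matrix are independent of $c$, and the right-hand side is affine in $c$ and the earlier values. Write each program as a maximization. By duality, its value is the minimum of finitely many affine functions of these parameters, one for each basic feasible dual solution. This proves continuity. A basic dual solution has at most $m+1$ nonzero entries, so these affine functions have short coefficients.

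Choose one of the affine functions for each program, require it to attain the minimum, and substitute for the earlier values. This defines a piece. Each of the $O(m)$ substitutions multiplies the common denominator and the magnitude of the coefficients by a short factor, so the coefficients remain short. The same argument bounds the intermediate values when the maps are evaluated at a rational $c$. The constraints can be separated using the algorithms for $X$ and $Y$, so each program is solvable in polynomial time.
\end{proof}

\thmpoly*
\begin{proof}
Write $C=UV^\top$, where $U$ and $V$ are short and have $k=\max\{1,\operatorname{rank}C\}$ columns. We use two positive parameters of the form $2^{-\mathrm{poly}}$. First $\delta$ is chosen small in terms of the input, and then $\gamma$ is chosen small in terms of the input and $\delta$. Put
\[
 f=\delta f_0+(1-\delta)f_1,\qquad g(u)=U^\top f(Vu+\gamma B^\top x^\circ).
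\]
Note that $f(c)\in\relint X(c)$ for every $c$.

\emph{An exact fixed point.} The map $g$ sends $\RR^k$ into a cube with short side length. By Lemma~\ref{lem:pieces} it is computable in polynomial time and has Lipschitz constant $2^{\mathrm{poly}}$. Find a point $\tilde u$ with $\|g(\tilde u)-\tilde u\|_\infty\leq\theta$, where $\theta=2^{-\mathrm{poly}}$. This task is in $\PPAD$, and it takes polynomial time if $k=1$. All remaining steps take polynomial time.

Consider a piece containing $V\tilde u+\gamma B^\top x^\circ$. Its inequalities, together with the fixed point equation for its affine formula, form a linear system whose rows have polynomial encoding length. The point $\tilde u$ violates this system by at most $\theta$. For $\theta$ small enough, Lemma~\ref{lem:round} gives an exact fixed point $u$ of $g$. The piece need not be known for this. With $c=Vu+\gamma B^\top x^\circ$ we have
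\[
 c=C^\top f(c)+\gamma B^\top x^\circ .
\]

\emph{An undominated strategy of player~2.} Find a vertex $(y^*,w^*)$ that minimizes $w-c^\top y$ over the polyhedron
\[
 \{(y,w):y\in Y,\ w\geq x^\top Ay\text{ for all }x\in X\}.
\]
Then $y^*\in Y(c)$. The polyhedron does not depend on $\delta$ or $\gamma$, so $y^*$ is short. Since $f(c)\in X(c)$, the point $y^*$ minimizes
\[
 f(c)^\top Ay-c^\top y=-(f(c)+\gamma x^\circ)^\top By
\]
over $Y$. It is thus a best response to a point of $\relint X$, and so it is undominated.

\emph{The quasi-strict equilibrium.} Let $D$ be a piece containing $c$, and let $f_D$ and $v_D$ be the affine formulas on $D$. Consider the following linear system in $u'$:
\[
 Vu'\in D,\qquad u'=U^\top f_D(Vu'),\qquad
 x^\top Ay^*-(Vu')^\top y^*\leq v_D(Vu')\ \text{ for all vertices $x$ of $X$}.
\]
The encoding lengths of its rows are bounded in terms of the input and $\delta$ alone. The point $u$ violates it by at most $\gamma$ times a factor $2^{\mathrm{poly}}$ that does not depend on $\gamma$. For $\gamma$ small enough, Lemma~\ref{lem:round} therefore gives an exact solution $u'$.

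Put $c'=Vu'$, $x'=f(c')$ and $y'=\midp Y(c')$. Then $c'=C^\top x'$ and $y^*\in Y(c')$. By \eqref{eq:param}, $(x',y')$ is a quasi-strict equilibrium and $(x',y^*)$ is an equilibrium.

\emph{An undominated strategy of player~1.} The point $f_1(c')$ is undominated and lies within $\delta\operatorname{diam}X$ of $x'$. Let $G$ be the smallest face of $X$ containing $f_1(c')$. Every point of $G$ occurs with positive weight in some convex combination equal to $f_1(c')$, so every point of $G$ is undominated. Consider the following conditions on $x$:
\[
 x\in G,\qquad x\in BR_1(y'),\qquad
 x^\top B(\tilde y-y)\leq0\ \text{ for all vertices $y$ of $BR_2(x')$ and $\tilde y$ of $Y$}.
\]
They are expressed by short inequalities, with a bound independent of $\delta$. The point $x'$ violates the first condition by at most $\delta$ times a short number, and it satisfies the others. For $\delta$ small enough, Lemma~\ref{lem:round} turns $x'$ into an exact solution $x^*$. Then $x^*$ is undominated and $(x^*,y')$ is an equilibrium.

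By Lemma~\ref{lem:segment}, $(x^*,y^*)$ is an equilibrium. It is perfect, and it is interchangeable with $(x',y')$.
\end{proof}

Finally, we show that polytopes are the only strategy sets for which quasi-strict equilibria always exist. The definition by relative interiors applies unchanged to compact convex strategy sets and payoffs that are affine in each argument.

\begin{proposition}\label{prop:convex}
Let $X\subseteq\RR^m$ be a compact convex set that is not a polytope. Then some zero-sum game on $X\times[0,1]$, with payoffs affine in each argument, has no quasi-strict equilibrium.
\end{proposition}
\begin{proof}
By a theorem of Klee~\cite{Kle59}, a compact convex set is a polytope if all its two-dimensional projections are polygons. So some planar projection $K$ of $X$ has infinitely many extreme points. Choose distinct extreme points $(a_i,b_i)$ that converge to a boundary point from one side. Choose the affine coordinates $(a,b)$ so that the limit is the origin, the one-sided tangent on that side is the positive $b$-axis, and $K\subseteq\{a\leq0\}$. Then $b_i>0$ for large $i$, and $a_i/b_i\to0$. The set $K$ contains no point $(0,b)$ with $b>0$, since otherwise that side of the boundary would begin with a segment.

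Let player~1 receive $a+yb$, where $y\in[0,1]$ is chosen by player~2. If $y>0$, then player~1 can obtain a positive payoff, so every best response has $b>0$. The only best response of player~2 to this is $0$. Hence every equilibrium has $y=0$. Player~1 then chooses $a=0$, which forces $b\leq0$. Optimality of $y=0$ requires $b\geq0$. So $b=0$, all of $[0,1]$ is optimal for player~2, and the equilibrium is not quasi-strict.
\end{proof}

\section*{AI methodology}
The results and the text of this paper were produced by an AI system. The proofs have not been independently checked.

\end{document}
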